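\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\ik{\mathfrak i_k}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\ka{\kappa}
\newcommand\ep{\epsilon}
\newcommand\vac{\mathbf 1}
\newcommand\J[1]{J^{\{#1\}}}
\newcommand\Kb{\bar K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title[Conformal and collapsing levels]{Conformal and collapsing levels of $W$-algebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the conformal levels and the collapsing levels of the simple $W$-algebra $W_k(\g,f)$ for $\g=sl(N)$, $so(N)$, $sp(N)$, every nilpotent element $f$, and every non-critical $k\in\C$. Both properties are read off from a sequence of linear polynomials in $k$ attached to the Jordan type of $f$. The conformal levels form two series, together with seven further families for $so(N)$.
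\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple Lie algebra, $f\in\g$ a nonzero nilpotent element, and $\g^\natural$ the centralizer of an $sl(2)$-triple containing $f$. For $k\ne-h^\vee$, the simple $W$-algebra $W_k(\g,f)$ has a Virasoro vector $\omega$, and its elements of conformal weight $1$ generate an affine vertex subalgebra $\mathcal V_k(\g^\natural)$. The level $k$ is called \emph{conformal} if $\omega\in\mathcal V_k(\g^\natural)$, in which case $\omega$ is the Sugawara vector (Lemma \ref{conf}). It is called \emph{collapsing} if $W_k(\g,f)=\mathcal V_k(\g^\natural)$.

For minimal $f$ these levels were classified by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se \cite{AKMPP}. The collapsing ones are the roots of a quadratic polynomial $p(k)$, and any other conformal level equals $-\frac23h^\vee$ or $-\frac{h^\vee-1}2$. The proof uses explicit $\lambda$-brackets, which are not available for general $f$.

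Several other cases have been settled since. Arakawa, van Ekeren and Moreau \cite{AEM} found many admissible collapsing levels and conjectured that their list is complete. Some of these had been predicted from Argyres--Douglas theories \cite{XY}; see also \cite{BMSSS}. Hook and rectangular nilpotent elements of $sl(N)$ were studied in \cite{AMP1}, and these two cases were recently completed in \cite{AMP2}. The paper \cite{A+} gives a sufficient criterion, valid when the commutant of the affine subalgebra has a one-dimensional weight two space, and obtains further examples from the Griess algebra. Low rank cases are treated in \cite{F}, \cite{CFLN}.

Here we solve the problem for the classical Lie algebras, with no restriction on $f$ or $k$. Let $m_p$ be the number of Jordan blocks of $f$ of size $p$, and call $p$ a \emph{part} if $m_p>0$. With the usual normalization of $k$, put
\[
(\ep,\ka)=(0,\,k+N),\quad(1,\,k+N-2),\quad(-1,\,2k+N+2)
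\]
for $\g=sl(N)$, $so(N)$, $sp(N)$ respectively. Thus $k$ is non-critical if and only if $\ka\ne0$, which we always assume. Set $\ep_q=(-1)^{q-1}\ep$ and
\begin{equation}\label{K}
K_q=q\ka-\sum_p m_p\min(p,q)+\ep+\ep_q\qquad(q\ge0).
\end{equation}
If $q$ is a part, $K_q$ is the level of the corresponding factor of $\g^\natural$, but we need $K_q$ for all $q$. We say that a part $p\ge2$ is \emph{free} if
\begin{itemize}
\item $\ep=0$ and $K_p=1$, or
\item $\ep=0$, $K_p=-1$ and $m_p\ge2$, or
\item $\ep\ne0$, $K_p=\ep_p$ and $m_p\ge2$.
\end{itemize}
These are the levels of free field realizations. Consider the following conditions.
\begin{itemize}
\item[(C1)] Every part $p\ge2$ is free or satisfies $K_{p-1}K_pK_{p+1}=0$.
\item[(C2)] For every part $p\ge2$ one has $\ka\ne\sum_{s\ge p}m_s$. This is not required for $p=2$ when $\g=so(N)$ and $m_1=2$.
\item[(C3)] For any two parts $p'<p$ one has $K_{p'}K_{p'+1}\cdots K_p=0$.
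\item[(C4)] No part $p\ge2$ with $m_p=2$ has $(\ep_p,K_p)=(0,-1)$ or $(1,1)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\g$ be a classical simple Lie algebra, $f\ne0$ a nilpotent element, and $k\ne-h^\vee$.
\begin{enumerate}
\item The level $k$ is conformal if and only if {\rm(C1)} and {\rm(C2)} hold.
\item The level $k$ is collapsing if and only if {\rm(C1)--(C4)} hold.
\end{enumerate}
\end{theorem}

These conditions can be solved completely.

\begin{theorem}\label{list}
The conformal levels are exactly those in Table 1, and the last column says which of them are collapsing. The partition must be the Jordan type of an element of $\g$, and the following restrictions apply.
\begin{itemize}
\item[I.] $q\ge1$, $b=0$ if $q=1$, $c=0$ if $q\le2$, and {\rm(C2)} holds.
\item[II.] $p\ge2$ and $a\ge1$; $\eta=\pm1$ if $\ep=0$, and $\eta=-\ep$ otherwise; $d\ne-\eta$; and $a\ge2$ unless $(\ep,\eta)=(0,1)$.
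\item[III.] $\g=so(N)$, $\mu\in\{(2^4),(3,2^2,1)\}$, $\mu'\in\{(2^2),(3,1),(4^2),(5,3)\}$.
\end{itemize}
\end{theorem}

\begin{center}\footnotesize
Table 1\\[4pt]
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|c|c}
&Jordan type&$\ka$&collapsing\\\hline
I&$((q+1)^a,q^b,(q-1)^c,1^d)$&$(N-a-\ep-\ep_q)/q$&iff $cd=0$ or $K_1\cdots K_{q-1}=0$\\\hline
II&$(p^a,1^d)$&$(N+\eta)/p$&iff (C4) holds and\\
&&&$d=0$ or $K_1\cdots K_{p-1}=0$\\\hline
III&$(5^a,4^b,\mu)$&$a+b+2$&always\\
&$(7^a,6^b,\mu')$&$a+b+|\mu'|/6$&always\\
&$(6^a,3)$, $a\ge2$&$a+1/3$&always
\end{tabular}
\end{center}
\smallskip

For $sl(N)$ the last column simplifies further (Corollary \ref{typeA}). Restricting to admissible $k$ gives, in classical types, the complete list sought in \cite{AEM}. For minimal $f$ the polynomial $p(k)$ is proportional to $K_1K_2$, the number $-\frac23h^\vee$ is the root of $K_3$, and $-\frac{h^\vee-1}2$ is the level at which the part $2$ is free.

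The key step is Theorem \ref{norm}: the lowest generators joining the Jordan blocks of sizes $p'$ and $p$ have two-point function $K_{p'}\cdots K_p$, up to a constant. This was known for minimal $f$ \cite{AKMPP} and for hooks in $sl(N)$ \cite[Theorem A]{AMP2}. We obtain it without computing $\lambda$-brackets. We adjoin Jordan blocks of the missing sizes, where the zeros are explained by null currents, and then interpolate in the multiplicities $m_p$. The same device reduces the question of conformality to a triangular linear system.

Interpolation in the rank goes back to Deligne, and is applied to vertex algebras in \cite{Z}, \cite{R}. Our use of a summand of superdimension zero is in the spirit of \cite{DS}. The shape of \eqref{tri} was suggested by the factorized central charges of \cite{EP} and by the commuting Virasoro vectors of \cite{A+}. The tests for conformality and collapsing in Section \ref{s2} build on \cite{AMP1}.

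Section \ref{s2} applies to every simple Lie algebra, but the interpolation does not. We do not classify the levels for exceptional Lie algebras or for Lie superalgebras; for minimal $f$ those cases are in \cite{AKMPP}.

\smallskip
\noindent{\bf Notation.} We work over $\C$ and put
\[
\ka_q=\ka-\sum_{p>q}m_p,\quad N_q=\sum_{p\le q}pm_p,\quad D_q=K_q+m_q-2\ep_q,\quad\nu=1-\ep^2.
\]
So (C2) reads $\ka_{p-1}\ne0$. For $q\ge1$ we have
\begin{gather}
K_q-\ep-\ep_q=q\ka_q-N_q=q\ka_{q-1}-N_{q-1},\label{id1}\\
K_{q+1}-K_q=\ka_q-2\ep_q,\qquad D_q=K_{q-1}+\ka_q=K_{q+1}-\ka_{q-1}.\label{id2}
\end{gather}

\section{Quantum affine $W$-algebras}\label{s2}
Let $\{e,2x,f\}$ be an $sl(2)$-triple and $\g=\bigoplus\g_j$ the grading by $\ad x$. Then $\g^f=\bigoplus_{j\ge0}\g^f_{-j}$ and $\g^\natural=\g^f_0$. Let $G^\natural$ be a reductive group acting on $\g$ by automorphisms fixing the triple. Write $W$ for the universal $W$-algebra $W^k(\g,f)$, $W(\Delta)$ for its space of conformal weight $\Delta$, and $\mathcal I$ for its maximal ideal. Elements of $\mathcal I$ are called \emph{null}.

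We recall the description of $W$ in \cite[\S\S2, 4]{KW}. There is a vertex superalgebra $C^-$ freely generated by
\begin{itemize}
\item fields $J^{(a)}$ of weight $1-j$, for $a\in\g_j$, $j\le0$;
\item fields $\Phi_a$ of weight $\frac12$, for $a\in\g_{1/2}$, with $[{\Phi_a}_\lambda\Phi_b]=(f|[a,b])$;
\item ghosts $\varphi^a$ of weight $j$, for $a\in\g_j^*$, $j>0$.
\end{itemize}
The $\lambda$-brackets of these generators are linear, up to central terms, and $k$ occurs only in the coefficient of $\lambda$ in $[{J^{(a)}}_\lambda J^{(b)}]$. The algebra $W$ consists of the ghost-free elements killed by a differential $Q$. On a generator, $Q$ is the sum of a linear term $Q_1$, quadratic terms, and terms $\partial\varphi^a$. Only the last involve $k$, and they do so linearly. Up to signs, $Q_1$ is the surjection $\ad f:\g_{\le1/2}\to\g_{<0}\cong\g_{>0}^*$, whose kernel is $\g^f$.

\begin{theorem}[{\cite[Theorems 2.1, 4.1]{KW}, \cite[Theorem 3.6]{CL}}]\label{kw}\
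\begin{enumerate}
\item $W$ is freely generated by elements $\J v=J^{(v)}+\cdots$ of weight $j+1$, for $v$ in a basis of $\g^f_{-j}$, $j\ge0$. The dots stand for products and derivatives.
\item The $\J a$, $a\in\g^\natural$, are primary, and $[{\J a}_\lambda\J b]=\J{[a,b]}+\lambda B_k(a,b)$, where $B_k(a,b)=(k+h^\vee)(a|b)-\frac12\tr_{\g^f}(\ad a\ad b)$.
\item For $u\in\g^f_{-1/2}$, the only term of $\J u$ involving $k$ is $\pm k\,\partial\Phi_{[e,u]}$.
\item $W$ is simple for generic $k$.
\end{enumerate}
\end{theorem}

For $X,Y\in W(\Delta)$ write $X_{(2\Delta-1)}Y=\langle X,Y\rangle\vac$. The ideal $\mathcal I$ is the kernel of the invariant bilinear form of $W$ \cite{Li}, \cite{KMP}. Hence a quasi-primary $X\in W(\Delta)$ is null if and only if $\langle X,W(\Delta)\rangle=0$. The same holds for every $X\in W(2)$, because $W(2)$ is the orthogonal sum of its quasi-primary subspace and $\partial W(1)$, and $\langle\partial\J a,\partial\J b\rangle=-6B_k(a,b)$.

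We need a canonical choice of generators. By symmetrizing normally ordered products, identify $C^-$ with the supersymmetric algebra on the generators and their derivatives. Extend $Q_1$ to a derivation of this algebra. The splitting of $\ad f$ given by $sl(2)$-theory yields the Koszul homotopy $H$, which satisfies $Q_1H+HQ_1=1$ on monomials containing a ghost.

\begin{lemma}\label{gen}
One can take $\J v=(1-HQ)^nJ^{(v)}$ with $n$ large, and this choice is $G^\natural$-equivariant. For $u,v\in\g^f_{-j}$, the polynomial $\langle\J u,\J v\rangle$ has degree at most $2j+1$ in $k$. If $j=1$ and $a,b\in\g^\natural$, then ${\J a}_{(1)}{\J b}_{(1)}\J v$ and $\langle\partial\J a,\J v\rangle$ have degree at most $2$.
\end{lemma}
\begin{proof}
Define the \emph{length} of a monomial as the number of factors plus three times the number of derivatives. By the Wick formulas, products in $C^-$ are computed by successive contractions, each replacing two generators by a coefficient of their $\lambda$-bracket. In rewriting a normally ordered product, a contraction removes at most two factors and, by homogeneity, creates at least one derivative. Thus $Q-Q_1$ raises the length, while $Q_1$ and $H$ preserve it.

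If $X$ is ghost-free, the shortest component $Y$ of $QX$ satisfies $Q_1Y=0$, so $Y=Q_1HY$. Hence all components of $Q(1-HQ)X$ are longer than $Y$. Lengths are bounded in each conformal weight, so $(1-HQ)^nJ^{(v)}$ is closed for $n$ large in terms of $j$. It has the form required in Theorem \ref{kw}(1), and equivariance is clear.

Define the \emph{order} of $k^s$ times a monomial as $s$ plus the sum of the weights of its factors, with derivatives removed. Each contraction lowers the order by at least one, and $Q$ and $H$ do not raise it. So $\J v$ has order at most $j+1$. Every $n$-th product with $n\ge0$ involves a contraction, and the bounds follow.
\end{proof}

Let $\mathcal C\subset W$ be the span of the elements $\partial X$ and $:\!XY\!:$, with $X,Y$ of positive weight. The map $v\mapsto\J v$ identifies $\g^f$ with $\bigoplus_{\Delta>0}W(\Delta)/\mathcal C$. Let $\ik\subset\g^f$ be the image of $\mathcal I$.

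\begin{lemma}\label{ideal}
We have ${\J u}_{(0)}\J v\equiv\J{[u,v]}$ modulo $\mathcal C$. The space $\ik$ is a graded $G^\natural$-stable ideal of $\g^f$ containing the radical of $B_k$. The level $k$ is collapsing if and only if $\g^f_{<0}\subset\ik$.
\end{lemma}
\begin{proof}
Give $J^{(a)}$ the degree $i$ for $a\in\g_i$, and give $\partial$ and the $\Phi_a$ degree $0$. This grading is respected by all products. In weight $j+1>1$ the lowest degree is $-j$. It is attained only by the $J^{(a)}$, and does not occur in $\mathcal C$. Comparing lowest components gives the congruence. The derivation ${\J u}_{(0)}$ does not lower weights, so it preserves $\mathcal C$. It also preserves $\mathcal I$, so $\ik$ is an ideal. Currents in the radical of $B_k$ are null, being quasi-primary and orthogonal to $W(1)$.

If $\g^f_{<0}\subset\ik$, induction on the weight shows that the currents generate $W/\mathcal I$. The converse holds because polynomials in the currents of weight greater than $1$ lie in $\mathcal C$.
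\end{proof}

The constructions above, and the first two assertions of Lemma \ref{ideal}, are equally valid for basic Lie superalgebras, with supertraces in place of traces.

Let $\mathcal K$ be the set of $k$ for which no simple ideal of $\g^\natural$ has critical level. The weight one space of $W/\mathcal I$ is the quotient of $\g^\natural$ by the radical of $B_k$. For $k\in\mathcal K$ let $\omega_{sug}=\sum:\!\J{a_i}\J{b_i}\!:$ be its Sugawara vector, and put $\Omega=\sum a_ib_i$ and $T=\omega-\omega_{sug}$. In $W/\mathcal I$ the vector $T$ is quasi-primary and commutes with the currents. Define a $G^\natural$-invariant linear function on $\g^f_{-1}$ by
\[
\chi(v)=\langle T,\J v\rangle.
\]

\begin{lemma}\label{conf}\
\begin{enumerate}
\item The level $k$ is conformal if and only if $k\in\mathcal K$ and $T$ is null, that is, if and only if $k\in\mathcal K$ and $\chi=0$.
\item If $k$ is conformal and $j>0$, then $\Omega$ acts as $j+1$ on $\g^f_{-j}/(\ik\cap\g^f_{-j})$.
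\item If $k\in\mathcal K$ and $u,v\in\g^f_{-1/2}$, then $\chi([u,v])=\langle\J{(3/2-\Omega)u},\J v\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $W/\mathcal I$. (1) If $\omega\in\mathcal V_k(\g^\natural)$, then $\omega$ is $\g^\natural$-invariant. It is therefore a combination of the Casimir vectors of the simple ideals, a quadratic expression in the center, and the derivative of a central current. Since the currents are primary of weight $1$, this forces $k\in\mathcal K$ and $\omega=\omega_{sug}$. As $W(\frac12)=0$, the space $\mathcal C\cap W(2)$ consists of polynomials in the currents, and these are orthogonal to $T$. So $T$ is null if and only if $\chi=0$.

(2) This is the argument of \cite{AMP1}: modulo $\mathcal C$, the operator $(\omega_{sug})_{(1)}$ acts on $\J v$ as $\Omega$, while $\omega_{(1)}$ acts as $j+1$.

(3) Put $G=\J u$ and $G'=\J v$. Since $T_{(i)}G=0$ for $i\ge2$,
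\[
[T_{(n)},G_{(3-n)}]=(T_{(0)}G)_{(3)}+n\,(T_{(1)}G)_{(2)}.
\]
Apply this to $G'$. For $n=2$ the left side gives $0$, because $T_{(2)}$ kills the weights $1$ and $\frac32$. For $n=3$ it gives $T_{(3)}G_{(0)}G'=\chi([u,v])\vac$. Subtract, and use $T_{(1)}G=\J{(3/2-\Omega)u}$.
\end{proof}

\section{$W$-algebras of classical type}\label{s3}
If $\ep=0$ we replace $sl(N)$ by $gl(N)$, with the level given by the form $k\tr ab+\tr a\tr b$. This tensors $W$ with a simple Heisenberg vertex algebra, and changes neither the conformal nor the collapsing levels. We use $(a|b)=\tr ab$ if $\ep=0$ and $(a|b)=\frac12\tr ab$ otherwise. In both cases the shifted level is $\ka$.

Fix an integer $P$ larger than all the parts, and write the natural module as
\[
\bigoplus_{p=1}^PU_p\otimes M_p,\qquad U_p=\C[t]/(t^p),\quad\dim M_p=m_p,
\]
with $f$ acting as $t$. If $\ep\ne0$, then $M_p$ carries a nondegenerate $\ep_p$-symmetric form. We have $\g^\natural=\bigoplus\fa_p$, where $\fa_p=gl(M_p)$, $so(M_p)$, $sp(M_p)$ for $\ep_p=0,1,-1$. We take for $G^\natural$ the product of the full linear or isometry groups of the $M_p$. Let $f_p$ be the component of $f$ on $U_p\otimes M_p$.

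The space $\mathrm{Hom}_{\C[t]}(U_p,U_q)$ has the basis $t^i\xi_{qp}$, $0\le i<\min(p,q)$, where $\xi_{qp}(1)=t^{\max(q-p,0)}$. The element $t^i\xi_{qp}$ has degree $-i-|p-q|/2$. Moreover $\xi_{p,p\pm1}\xi_{p\pm1,p}=t$, and $\xi_{qs}\xi_{sp}=\xi_{qp}$ if $s$ lies between $p$ and $q$. Accordingly $\g^f$ is a sum of blocks $\g^f(p,q)=\g^f(q,p)$, made of the maps between the $p$-th and $q$-th summands in both directions. For $p\ne q$ let $E(p,q)$ be the component of the block of degree $-|p-q|/2$. If $\ep\ne0$, the elements of $\g^f$ are the $\phi-\phi^*$, where $\phi$ commutes with $t$. Composing maps, one finds the following for distinct parts $p,q$.
\begin{itemize}
\item[(F1)] $\g^f(p,q)$ is generated by $E(p,q)$ under $\ad f_p$. If $s$ is a part strictly between $p$ and $q$, then $[E(p,s),E(s,q)]=E(p,q)$.
\item[(F2)] If $|p-q|=1$, then $[\g^f(p,q),\g^f(p,q)]$ lies in $\g^f(p,p)_{<0}\oplus\g^f(q,q)_{<0}$ and projects onto each summand.
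\item[(F3)] The component of $\g^f(p,p)$ of degree $-i$, for $0\le i<p$, is $t^i\otimes\fa_p$. The exception is $\ep\ne0$ and $i$ odd, when $\fa_p$ is replaced by the space of self-adjoint endomorphisms of $M_p$.
\end{itemize}
For $p\ge2$ we write the component of degree $-1$ as $\C f_p\oplus F_p$, with $F_p$ traceless. Theorem \ref{kw}(2) now gives
\begin{equation}\label{level}
B_k(a,b)=\sum_pK_p\,(a_p|b_p)+\nu\sum_{p,q}\min(p,q)\tr a_p\tr b_q,
\end{equation}
where the forms and traces on the right are those of the $M_p$. Hence $k\in\mathcal K$ if and only if $D_p\ne0$ whenever $\fa_p$ is not abelian.

Let $S_q=\sum:\!\J{a_i}\J{b_i}\!:$, for dual bases of $\fa_q$ with respect to $(\cdot|\cdot)$. If $\ep=0$, let $I_q$ be the identity of $M_q$, and put $I_{<q}=\sum_{s<q}I_s$ and $z_q=\ka_{q-1}I_q-m_qI_{<q}$. We use the same letters for the corresponding currents. By \eqref{level}, for $a\in\fa_s$,
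\begin{equation}\label{Iq}
B_k(I_{<q},a)=\begin{cases}s\ka_{q-1}\tr a&\text{if }s<q,\\N_{q-1}\tr a&\text{if }s\ge q.\end{cases}
\end{equation}
It follows that
\begin{equation}\label{zq}
B_k(z_q,\fa_s)=0\quad(s<q),\qquad B_k(z_q,z_q)=m_qK_q\ka_{q-1}\ka_q.
\end{equation}
Up to a nonzero constant, the determinant of $B_k$ on the center of $\g^\natural$ is therefore
\begin{equation}\label{det}
\ka\prod K_q,\qquad q\text{ running over all parts except the smallest.}
\end{equation}

By an \emph{enlargement} we mean the replacement of each $M_p$ by $M_p\oplus M_p'$, keeping $\ka$ fixed. The $M_p'$ may be superspaces, with nondegenerate even $\ep_p$-supersymmetric forms if $\ep\ne0$. We get a Lie superalgebra $\tilde\g$, with $\g^f\subset\tilde\g^f$, and a $W$-algebra $\tilde W$. The symbols $m_p$ then denote the new superdimensions, and \eqref{level} remains valid.

\begin{prop}\label{poly}
Fix elements $v_i\in\g^f$, and an iterated product of conformal weight zero in the $\J{v_i}$, $S_q$ and $I_q$. There is a polynomial in $\ka,m_1,\dots,m_P$ which gives the value of this product in $\tilde W$ for every enlargement, including the trivial one. The same holds for $\langle\omega,\J{v_i}\rangle$.
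\end{prop}
\begin{proof}
Consider linear maps between sums of tensor products of the $M_p$, their duals, and fixed vector spaces. Call such a map \emph{natural} if it is a $\C[\ka,m_1,\dots,m_P]$-linear combination, independent of the $M_p$, of maps built from permutations of factors, evaluations, coevaluations and linear maps of the fixed spaces. Compositions and partial traces of natural maps are natural, a closed loop contributing a factor $m_p$.

The Lie algebra $\g$ is the image of a natural projection. Its bracket, form and grading are natural. So are $\ad f$ and its splitting, which act only on the factors $U_p$. The $\lambda$-brackets of the generators of $C^-$, and the action of $Q$ and of the $\omega_{(n)}$, $n\ge0$, on them, are obtained from these maps by compositions and traces \cite[(2.5), (2.6), Theorem 2.1(b), (4.3), (4.4)]{KW}. By the Wick formulas, the products of $C^-$ and the operators $Q$ and $\omega_{(3)}$ are natural in each conformal weight. So is $H$, hence so is $v\mapsto\J v$ by Lemma \ref{gen}. The vectors $S_q$ and $I_q$ are natural as well.

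The value in question is thus a natural multilinear function of the $v_i$. Such a function is a $\C[\ka,m_1,\dots,m_P]$-combination of products of traces of words in the components of the $v_i$ and their adjoints. An enlargement does not change these traces.
\end{proof}

The enlargements by ordinary vector spaces of large dimension, with $\ka\ne0$ arbitrary, give a Zariski dense subset of the space of parameters $(\ka,m_1,\dots,m_P)$, and of each hyperplane $K_q=0$. This remains true if one $M_p$ is kept fixed and $m_p$ is dropped from the parameters. The $K_q$, $q\ge1$, are pairwise non-proportional, as one sees from the coefficients of $\ka$ and $m_1$.

\section{Null generators}\label{s4}
\begin{theorem}\label{norm}
Let $p'<p$ be parts. There is a nondegenerate bilinear form $\beta$ on $E(p,p')$, independent of $k$, such that
\[
\langle\J u,\J v\rangle=\beta(u,v)\prod_{q=p'}^pK_q\qquad(u,v\in E(p,p')).
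\]
If the product vanishes, then $\g^f(p,p')\subset\ik$. Otherwise $E(p,p')\cap\ik=0$.
\end{theorem}
\begin{proof}
Consider the vectors of $W$ which are odd under the two elements $-1_{M_p}$ and $-1_{M_{p'}}$ of $G^\natural$, and even under the other $-1_{M_s}$. In a monomial of this kind, some factors form a path of blocks from $p'$ to $p$. Its weight is therefore at least $(p-p')/2$ plus the number of factors and derivatives. So the $\J u$, $u\in E(p,p')$, span the lowest weight space of this kind, and that space does not meet $\mathcal C$. Consequently $\J u$ is quasi-primary, and the following are equivalent: $u\in\ik$; $\J u$ is null; $\langle\J u,\J v\rangle=0$ for all $v\in E(p,p')$.

Fix $u,v$, and let $p'\le q\le p$. Enlarge so that all $m_s\ge3$, and take $\ka$ with $K_q=0$. By \eqref{level}, $[\fa_q,\fa_q]\subset\ik$. Since $\ik$ is an ideal, it contains $E(q,s)$ for every $s\ne q$, and hence contains $E(p,p')$ by (F1). Thus the polynomial $\langle\J u,\J v\rangle$ of Proposition \ref{poly} vanishes on the hyperplane $K_q=0$.

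The polynomial is therefore divisible by $\prod K_q$. By Lemma \ref{gen} its degree in $\ka$ is at most $p-p'+1$, so the quotient does not depend on $\ka$. The resulting form $\beta$ is nondegenerate by Theorem \ref{kw}(4). The last two assertions follow from the first paragraph and (F1).
\end{proof}

The next result shows that a zero of $K_q$ has the expected effect even when $q$ is not a part.

\begin{prop}\label{virtual}
Let $p\ge2$ be a part with $K_{p-1}K_pK_{p+1}=0$. Then $[\fa_p,\g^f(p,p)_{<0}]\subset\ik$.
\end{prop}
\begin{proof}
If $K_p=0$, the traceless elements of $\fa_p$ lie in $\ik$, and the scalars act trivially on $\g^f(p,p)$. So assume that $K_p\ne0$ and $K_q=0$, with $q=p\pm1$. If $q$ is a part, then $\g^f(p,q)\subset\ik$ by Theorem \ref{norm}, and we conclude by (F2).

If $q$ is not a part, enlarge by $M_q'=\C^{2|2}$ only. This changes none of the parameters. Let $\tilde{\mathcal I}$ and $\tilde{\mathfrak i}_k$ be the ideals attached to $\tilde W$. We claim that
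\begin{equation}\label{claim}
[\fa_p,\g^f(p,p)_{<0}]\subset\tilde{\mathfrak i}_k,\qquad\tilde\g^f=\g^f+\tilde{\mathfrak i}_k.
\end{equation}
The supertraceless elements of $\tilde\fa_q$ lie in $\tilde{\mathfrak i}_k$, hence so do all the blocks $\tilde\g^f(q,s)$ with $s\ne q$. By (F2) this gives the first inclusion, and also $\tilde\g^f(q,q)_{<0}\subset\g^f+\tilde{\mathfrak i}_k$. If $\ep\ne0$, the claim is proved. If $\ep=0$, then $q\ka_{q-1}=N_{q-1}$. This number is nonzero, since otherwise $q=p-1$ and $K_p=\ka_q=0$. By \eqref{level} and \eqref{Iq}, the element $\ka_{q-1}a-(\mathrm{str}\,a)I_{<q}$ lies in the radical of $B_k$ for all $a\in\tilde\fa_q$. This proves \eqref{claim}.

By \eqref{claim} and induction on the weight, $\tilde W/\tilde{\mathcal I}$ is strongly generated by the $\J v$ with $v\in\g^f$. So for homogeneous $w\in[\fa_p,\g^f(p,p)_{<0}]$ there is a null vector $\J w-\Pi$ of $\tilde W$, where $\Pi$ is a combination of derivatives and normally ordered products of these generators. Form the same expression in $W$, and apply to it any sequence of modes of generators leading to weight zero. By Proposition \ref{poly} the result is the same scalar as in $\tilde W$, namely $0$. Hence the expression is null in $W$, and $w\in\ik$.
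\end{proof}

It remains to treat the parts excluded by (C4). By \eqref{id1} and \eqref{id2}, such a part has $\ka_{p-1}\ge-1/p$ and $K_{p+1}=-K_{p-1}=1+\ka_{p-1}$. Therefore
\begin{equation}\label{C4}
K_{p-1}K_pK_{p+1}\ne0\quad\text{if $p$ violates (C4).}
\end{equation}

\begin{prop}\label{two}
Let $p$ be a part violating {\rm(C4)}. If $\ep=0$, assume that $p$ is the smallest part. Then $F_p\not\subset\ik$.
\end{prop}
\begin{proof}
Let $\ep_p=1$, so that $\fa_p=so(2)$. Then $F_p$ has a basis $v^\pm$ of $\fa_p$-weights $\pm2$, and the $\J{v^\pm}$ span the corresponding weight spaces of $W(2)$. Hence $F_p\subset\ik$ if and only if $\langle\J{v^+},\J{v^-}\rangle=0$. Consider enlargements with $M_p$ fixed. By Proposition \ref{virtual} this pairing is divisible by $K_{p-1}K_pK_{p+1}$. It has degree at most $3$ in $\ka$, and for our partition it is not identically zero, by Theorem \ref{kw}(4). So it is a nonzero multiple of $K_{p-1}K_pK_{p+1}$, and \eqref{C4} applies.

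Now let $\ep=0$. In this proof we return to $sl(N)$, keep the partition fixed, and vary $\ka$. Let $r$ be the number of distinct parts. The $\g^\natural$-module $F_p\cong sl(2)$ occurs $r+1$ times in $W(2)$, namely as
\[
\J{t\otimes a},\qquad\partial\J a,\qquad:\!\J z\J a\!:\qquad(a\in sl(M_p)),
\]
with $z$ running over a basis of the center of $\g^\natural$. Let $\Gamma$ be the Gram determinant of $\langle\cdot,\cdot\rangle$ on the multiplicity space, and $\Gamma_0$ that of the last $r$ copies. The Gram matrix of these $r$ copies is block diagonal, with blocks $-6K_p$ and $K_pB_k(z,z')$. By \eqref{det}, $\Gamma_0$ is a nonzero multiple of $K_p^r\prod_{q>p}K_q$, the product being over parts.

The roots of the $K_q$, $q\ge p$, are positive and distinct. At the root of $K_p$ all $r$ copies are null. At the root of $K_q$, for a part $q>p$, the copy with $z$ in the radical of $B_k$ is null. So at each root the number of null copies equals the order of vanishing of $\Gamma_0$. Hence $R=\Gamma/\Gamma_0$ is a polynomial, and it vanishes wherever $F_p\subset\ik$, because there is then one more null copy.

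The polynomial $R$ is nonzero by Theorem \ref{kw}(4). It is the Schur complement of the last $r$ copies. For $X=\J{t\otimes b}$ we have $\langle:\!\J z\J a\!:,X\rangle\vac={\J a}_{(1)}{\J z}_{(1)}X$. Lemma \ref{gen} now shows that $R$ has degree at most $3$.

We exhibit three roots. Since $p$ is the smallest part, $K_p=p\ka_0$ and $K_{p+1}=(p+1)\ka_0+2$. By Proposition \ref{virtual}, $R$ vanishes at $\ka_0=0$ and at $\ka_0=-2/(p+1)$. Next let $K_p=1$, and let $a^\pm$ be root vectors of $sl(M_p)$ with $(a^+|a^-)=1$. The vectors $Y^\pm=\,:\!\J{a^\pm}\J{a^\pm}\!:$ span their $\g^\natural$-weight spaces in $W(2)$, and $\langle Y^+,Y^-\rangle=2K_p(K_p-1)=0$. So $Y^+$ is null. By the Wick formula,
\[
{\J w}_{(1)}Y^+\equiv\J{[[w,a^+],a^+]}\mod\mathcal C\qquad(w\in F_p).
\]
Hence $F_p\subset\ik$, and $R$ vanishes at $\ka_0=1/p$.

Our level has $\ka_0=-1/p$, which is none of these three values. So $R\ne0$ there.
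\end{proof}

For rectangular partitions, the case $\ep=0$ of Proposition \ref{two} was proved in \cite[Theorem E]{AMP2} by a free field computation.

\section{Conformal levels}\label{s5}
Let $k\in\mathcal K$. By (F3) the $G^\natural$-invariants of $\g^f_{-1}$ are spanned by the $f_p$. If $w\in\g^f_{-1}$ has diagonal components $t\otimes w_p$, we therefore have
\[
\chi(w)=\sum_p\chi_p\tr w_p,\qquad\chi_p=\chi(f_p)/m_p,\quad\chi_1=0.
\]
By Lemma \ref{conf}, $k$ is conformal if and only if $\chi_p=0$ for every part $p$.

\begin{lemma}\label{rec}
After multiplying $\chi$ by a nonzero constant depending only on $\ep$, the following holds. If $q$ and $q+1$ are parts, then
\[
\chi_{q+1}-\chi_q=K_qK_{q+1}(3-2h_q),
\]
where $h_q$ is the eigenvalue of $\Omega$ on $E(q,q+1)$. The right side is read as $0$ if $K_qK_{q+1}=0$.
\end{lemma}
\begin{proof}
For $u,v\in E(q,q+1)$, the components of $[u,v]$ are $t\otimes w_{q+1}$ and $t\otimes w_q$, with $\tr w_{q+1}=-\tr w_q=:\sigma(u,v)$. So $\chi([u,v])=(\chi_{q+1}-\chi_q)\sigma(u,v)$. Since $\tr_{U_p}(ef)=p(p^2-1)/6$, we also have $\tr(e[u,v])=\frac12q(q+1)\sigma(u,v)$.

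By Theorem \ref{kw}(3), the coefficient of $\ka^2$ in $\langle\J u,\J v\rangle$ is
\[
(\partial\Phi_{[e,u]})_{(2)}\partial\Phi_{[e,v]}=2(e|[u,v]).
\]
Theorem \ref{norm} then gives $\langle\J u,\J v\rangle=c\,\sigma(u,v)K_qK_{q+1}$, with $c=1$ if $\ep=0$ and $c=\frac12$ otherwise. In particular $\sigma\ne0$. Now apply Lemma \ref{conf}(3).
\end{proof}

Introduce the following functions of $\ka,m_1,\dots,m_P$:
\begin{gather*}
n_q=K_q^2-\ep_qK_q-\nu,\qquad y_q=n_q/D_q,\\
r_q=K_qK_{q+1}+\nu+K_qy_{q+1}+K_{q+1}y_q,\qquad\hat\chi_p=\sum_{q=1}^{p-1}r_q.
\end{gather*}
For $\fa_q=gl(1)$, $so(1)$, $so(2)$, the function $y_q$ reduces to $K_q-1$, $K_q$, $K_q-1$ respectively. Thus, for a fixed partition and any part $q$, the function $y_q$ is regular on $\mathcal K$.

\begin{lemma}\label{generic}
For a fixed partition and generic $k$, one has $\chi_p=\hat\chi_p$ for every part $p$. Moreover
\begin{equation}\label{tri}
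\ka_{p-1}\hat\chi_p-\sum_{s<p}m_s\hat\chi_s=K_{p-1}K_{p+1}y_p.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that all $K_q$, $D_q$, $\ka_q$ are nonzero. Then $\omega_{sug}=\sum\omega^q$, the sum being over parts. Here $\omega^q=S_q/2D_q$ if $\ep\ne0$. If $\ep=0$, then by \eqref{zq}
\begin{align*}
\omega^q&=\frac{S_q-I_q^2/m_q}{2D_q}+\frac{z_q^2}{2m_qK_q\ka_{q-1}\ka_q}\\
&=\frac{S_q}{2D_q}+\frac{(\ka_{q-1}-K_q)I_q^2}{2K_q\ka_qD_q}-\frac{I_qI_{<q}}{K_q\ka_q}+\frac{m_qI_{<q}^2}{2K_q\ka_{q-1}\ka_q},
\end{align*}
all products being normally ordered. The last expression vanishes when $M_q=0$, as does $S_q$, so we may sum over all $q\le P$. Apply Proposition \ref{poly} to the fixed element $f_p\in\g^f$. It shows that, for all ordinary enlargements, $\chi_p$ is given by a single rational function whose denominator is a product of $K_q$'s, $D_q$'s and $\ka_q$'s. It therefore suffices to prove $\chi_p=\hat\chi_p$ when all $m_q$ are positive.

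If $\ep\ne0$, then $2h_q=\sum_{s=q,q+1}(m_s-\ep_s)/D_s$. If $\ep=0$, the only $z_s$ acting nontrivially on $E(q,q+1)$ are $z_q$ and $z_{q+1}$, with eigenvalues $\pm\ka_{q-1}$ and $\mp\ka_{q+1}$. So
\[
2h_q=\sum_{s=q,q+1}\frac{m_s^2-1}{m_sD_s}+\frac{\ka_{q-1}}{m_qK_q\ka_q}+\frac{\ka_{q+1}}{m_{q+1}K_{q+1}\ka_q}.
\]
In both cases this simplifies to
\[
2h_q=2-\frac{y_q}{K_q}-\frac{y_{q+1}}{K_{q+1}}-\frac{\nu}{K_qK_{q+1}}.
\]
Lemma \ref{rec} gives $\chi_{q+1}-\chi_q=r_q$, as required.

Both sides of \eqref{tri} vanish for $p=1$. On passing from $p$ to $p+1$, the left side increases by $\ka_pr_p$. By \eqref{id2}, the right side increases by
\[
K_p(D_{p+1}+\ka_p)y_{p+1}-K_{p+1}(D_p-\ka_p)y_p.
\]
This also equals $\ka_pr_p$, because $K_pn_{p+1}-K_{p+1}n_p=\ka_p(K_pK_{p+1}+\nu)$.
\end{proof}

The function $\chi_p$ is discontinuous at the levels where a central current becomes null. Call a part $q$ \emph{degenerate} at $k$ if $K_q=0$ and either $\fa_q=so(2)$, or $\ep=0$ and $q$ is not the smallest part. In the first case let $z_q$ span $\fa_q$, and put $\gamma_q=1$. In the second put $\gamma_q=1/m_q$. In both cases \eqref{id2} gives
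\begin{equation}\label{deg}
y_q=-\gamma_q,\qquad K_{q-1}K_{q+1}=-\ka_{q-1}\ka_q.
\end{equation}

\begin{prop}\label{jump}
Let $k\in\mathcal K$ and let $p$ be a part. Then
\[
\chi_p=\lim_{k'\to k}\hat\chi_p-\sum_{q\ \mathrm{degenerate}}j_{q,p},\qquad
j_{q,p}=\begin{cases}0&\text{if }p<q,\\\gamma_q\ka_q&\text{if }p=q,\\\gamma_qm_q&\text{if }p>q.\end{cases}
\]
Consequently, with the sum on the left taken over parts,
\begin{equation}\label{tri2}
\ka_{p-1}\chi_p-\sum_{s<p}m_s\chi_s=\begin{cases}0&\text{if $p$ is degenerate,}\\K_{p-1}K_{p+1}y_p&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}
\begin{proof}
The Sugawara vectors of the simple ideals of $\g^\natural$ are regular at $k$, and those of level zero are null. So only the center matters. If $\ep\ne0$, it is the orthogonal sum of the factors $so(2)$.

If $\ep=0$, then by \eqref{det} the form $B_k$ is nondegenerate on the center unless there is a degenerate part $q$. In that case $\ka_{q-1}=N_{q-1}/q>0$. So $K_s$ is strictly increasing for $s\ge q-1$, the part $q$ is unique, and \eqref{det} has a simple zero. Near $k$, the elements $I_s$ ($s<q$) and $z_s$ ($s>q$) span an orthogonal complement to $z_q$ in the center, on which the form remains nondegenerate.

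In all cases, therefore, $\omega_{sug}$ at $k$ is, modulo $\mathcal I$, the limit of
\[
\omega_{sug}-\sum_{q\ \mathrm{degenerate}}\frac{z_q^2}{2B_{k'}(z_q,z_q)}.
\]
So the first formula holds, with $j_{q,p}$ a fixed multiple of the limit of $\langle z_q^2,\J{f_p}\rangle/B_{k'}(z_q,z_q)$. It remains to compute this limit.

Consider enlargements with $M_q$ fixed. The numerator is a polynomial which vanishes on the hyperplane $K_q=0$, since $z_q$ is null there. The denominator is $K_q$ times a polynomial that is nonzero at our point. Hence the quotient is a rational function regular at our point, and it suffices to find $j_{q,p}$ at a general point of the hyperplane with all $m_s>0$.

At such a point $q$ is the only degenerate part. By Lemma \ref{rec}, $\chi_{s+1}-\chi_s$ equals $0$ for $s=q-1,q$, and equals $r_s$ otherwise. By \eqref{id2} and \eqref{deg}, the limits of $r_{q-1}$ and $r_q$ are $\gamma_q\ka_q$ and $-\gamma_q\ka_{q-1}$. (If $q=1$, then $\ka_1=0$ and $r_0$ is absent.) This gives the stated $j_{q,p}$.

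Finally, the corrections coming from $q$ change the left side of \eqref{tri} only for $p=q$, and there by $-\gamma_q\ka_{q-1}\ka_q$. Together with \eqref{deg}, this proves \eqref{tri2}.
\end{proof}

Note that, for a part $p\ge2$, the right side of \eqref{tri2} vanishes if and only if $p$ satisfies (C1). This follows from the values of $y_p$ given above, and from the fact that $K_p=0$ implies $K_{p-1}=0$ when $\ep=0$ and $p$ is the smallest part.

\begin{lemma}\label{crit}
Let $k\in\mathcal K$, and let $p\ge2$ be a part satisfying {\rm(C1)} with $\ka_{p-1}=0$. Then $\chi_p=0$ if and only if $\g=so(N)$, $p=2$ and $m_1=2$.
\end{lemma}
\begin{proof}
Here $K_{p+1}=D_p$. If this number is zero, then $\fa_p$ is abelian and $n_p=y_pD_p=0$. If $\ep=0$, then $K_p=K_{p-1}$. It follows that (C1) implies $K_{p-1}n_p=0$.

By \eqref{id1}, $K_{p-1}n_p$ is a product of three linear functions of $\ka$, whose values at our level are $\ep-N_{p-1}$ and $\ep-N_{p-1}\pm1$. So the zero is simple, and $N_{p-1}\le1+\ep$. In particular no part lies strictly between $1$ and $p$, and \eqref{tri} gives
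\[
\hat\chi_p=\frac{K_{p-1}n_p}{\ka_{p-1}}\cdot\frac{K_{p+1}}{D_p}.
\]
The second factor tends to $1$ if $D_p\ne0$, and to $(p+1)/p$ if $D_p=0$. Hence $\lim\hat\chi_p\ne0$.

A degenerate part $q\le p$ can exist only if $\ep\ne0$ and $N_{p-1}=1+\ep$. In all other cases we conclude that $\chi_p\ne0$. In the remaining case,
\[
\lim\hat\chi_p=\begin{cases}2p-2&\text{if }\ep_p=-1,\\2p&\text{if }\ep_p=1,\ m_p\ne2,\\2p+2&\text{if }\ep_p=1,\ m_p=2.\end{cases}
\]
The part $p$ is degenerate only in the third line, and there $j_{p,p}=2$. If $\ep=1$, then $m_1=2$, the part $1$ is degenerate, and $j_{1,p}=2$. Altogether $\chi_p=2p-2+\ep_p-\ep$, which vanishes only for $\ep=1$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $k$ is conformal, then $k\in\mathcal K$ and all $\chi_p$ vanish. Then \eqref{tri2} gives (C1), and Lemma \ref{crit} gives (C2).

Conversely, assume (C1) and (C2). We first check that $k\in\mathcal K$. Suppose that $\fa_p$ is not abelian and $D_p=0$. Then $K_p=2\ep_p-m_p$, so $K_p\ne0$ and $p$ is not free. By (C1) and \eqref{id2}, either $\ka_p=-K_{p-1}=0$, or $p\ge2$ and $\ka_{p-1}=K_{p+1}=0$. (For $p=1$ the first alternative holds, as $K_0=0$.)

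In the first case there is a part larger than $p$, since $\ka\ne0$. Applying (C2) to the next part gives $p=1$ and $\fa_1=so(2)$, a contradiction. In the second case (C2) gives $\g=so(N)$, $p=2$ and $m_1=2$. Then $K_1=0$ and $D_2=\ka_2=m_2\ne0$, again a contradiction.

So $k\in\mathcal K$, and the right side of \eqref{tri2} is zero for every part. By induction on $p$ we get $\chi_p=0$, using Lemma \ref{crit} when $\ka_{p-1}=0$.
\end{proof}

\section{Collapsing levels}\label{s6}
\begin{proof}[Proof of Theorem \ref{main}(2)]
A collapsing level is conformal, so it satisfies (C1) and (C2). It satisfies (C3) by Lemma \ref{ideal} and Theorem \ref{norm}. Suppose that a part $p$ violates (C4). If $\ep=0$, then $p$ is the smallest part. Otherwise (C3) would give $q<p$ with $K_q=0$ and $\ka_q=N_q/q>0$, whence $K_p>0$. So Proposition \ref{two} applies and gives $F_p\not\subset\ik$, a contradiction.

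Conversely, assume (C1)--(C4). Then $k$ is conformal, and by (C3) and Theorem \ref{norm} all blocks $\g^f(p,q)$ with $p\ne q$ lie in $\ik$. By Lemma \ref{ideal} it remains to show that $\g^f(p,p)_{<0}\subset\ik$ for each part $p\ge2$.

The $\fa_p$-invariants of this space are killed by $\Omega$, so they lie in $\ik$ by Lemma \ref{conf}(2). If $K_{p-1}K_pK_{p+1}=0$, the rest lies in $\ik$ by Proposition \ref{virtual}. Otherwise $p$ is free. By (F3), the eigenvalue of $\Omega$ on a nontrivial constituent is $(m_p-2\ep_p)/D_p$ or $m_p/D_p$. Here $D_p=m_p+1$, or else $D_p=m_p-1$, $\ep_p\ge0$ and, by (C4), $m_p\ge3$. In every case the eigenvalue is less than $2$. The corresponding generators have weight at least $2$, so Lemma \ref{conf}(2) applies again.
\end{proof}

\section{The list of conformal and collapsing levels}\label{s7}
\begin{proof}[Proof of Theorem \ref{list}]
Family I is the case in which $K_q=0$ and all parts other than $1$ lie in $\{q-1,q,q+1\}$. Family II is the case in which the only part other than $1$ is free; there (C2) reads $d\ne-\eta$. In III one has $K_3=0$ throughout. In addition, $K_1=K_4=0$ in the first row, $K_6=0$ in the second, and $6$ is free in the third. Using \eqref{C4}, one checks directly from Theorem \ref{main} that all these levels are conformal and that the last column is correct.

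Conversely, assume (C1) and (C2), and suppose that we are in neither I nor II. Call $s\ge1$ a \emph{zero} if $K_s=0$, and say that a zero $s$ \emph{covers} $s-1,s,s+1$. Call $s$ an \emph{anchor} if it is a zero or a free part. An anchor exists, so $\ka$ is rational. Put
\[
\Kb_s=K_s-\ep-\ep_s=s\ka_s-N_s.
\]
The differences $\Kb_{s+1}-\Kb_s=\ka_s$ are nondecreasing. The values of $\Kb$ at anchors are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
&even zero&odd zero&free part\\\hline
$sl(N)$&$0$&$0$&$\pm1$\\
$so(N)$&$0$&$-2$&$-1$\\
$sp(N)$&$0$&$2$&$1$
\end{tabular}
\end{center}
Recall that $m_s$ is even when $\ep_s=-1$.

\emph{A free part $u$ is the largest anchor, and hence the largest part.} If $\Kb_u=1$, then $\ka_{u-1}>0$, so $\Kb_s>2$ for all $s>u$. If $\Kb_u=-1$, then $\ka_{u-1}\ge-\frac12$ and $m_u\ge2$, so $\Kb_{u+1}>0$ and $\Kb_{u+2}\ge2$. The only possible later anchor is $u+1$, for $sl(N)$, with $\ka_u=2$. This forces $\ka_{u-1}=0$, against (C2).

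Let $p$ be the smallest part other than $1$. It is not the largest part, since we are in neither I nor II. So it is covered by a zero; let $q$ be the largest such zero. As we are not in I, some part is at least $q+2$. Hence there is an anchor $q'>q$ which is either a zero or a free part $\ge q+2$. If $q'=q+1$, then $p=q-1$ by the maximality of $q$.

\emph{Case 1: $\Kb_q\ge0$.} Here $\ka_q=(N_q+\Kb_q)/q$ is positive, since otherwise $p=q+1$ violates (C2). So $\Kb_{q'}>\Kb_q$. This forces $\Kb_q=0$ and $\g\ne so(N)$. We have $\Kb_{q+2}=2\ka_q+m_{q+1}$.

For $sl(N)$ this exceeds $1$, because $m_{q+1}\ge1$ or $\ka_q\ge p/q\ge\frac23$. So $q'$ cannot exist. For $sp(N)$, $q$ is even and $\Kb_{q+2}>2$. Indeed, either $m_{q+1}\ge2$, or $p=q$ and $\ka_q>1$ by (C2), or $p=q-1\ge3$ and $\ka_q\ge2(q-1)/q$. Thus $q'=q+1$, $p=q-1$, $\ka_q=2$ and $N_q=2q$. This forces $m_p=2$ and $m_q=0$, so $\ka_{p-1}=0$, against (C2).

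In the remaining cases $\g=so(N)$, $q$ is odd, and $q\ka_q=N_q-2$.

\emph{Case 2: $q'=q+1$.} Then $\ka_q=2$, $N_q=2q+2$ and $p=q-1$. If $(m_p,m_q)=(2,0)$, then $m_1=4$ and $\ka_{p-1}=0$, against (C2). The only other solutions have $q=3$, with parts $\le3$ equal to $(2^4)$ or $(3,2^2,1)$. There is no anchor beyond $4$, so we get the first row of III.

\emph{Case 3: $q'\ge q+2$.} We claim that $\ka_q+\ka_{q+1}>0$. If $p\le q$, then $N_q\ge3$ and $\ka_q>0$. If $p=q+1$, the sum equals $m_p+2(m_1-2)/q$, and it is nonzero by the maximality of $q$. It is negative only for $(q,m_1,m_2)=(1,0,2)$. In that case $\ka_2=0$, and the next part violates (C2). This proves the claim.

Thus $\Kb$ is strictly increasing from $q+1$ on, and $\Kb_{q+2}>-2$. Also $\Kb_{q+2}\ne-1$, because $2\ka_q$ cannot be an odd integer. So $q'\ge q+3$ and $\Kb_{q+3}\le0$, that is,
\begin{equation}\label{ineq}
3N_q+q(2m_{q+1}+m_{q+2})\le2q+6.
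\end{equation}
For $q=1$ this contradicts the claim, which reads $2m_1+m_2>4$ with $m_2\ge2$ even. So $q\ge3$. If $p=q+1$, then \eqref{ineq} gives $q=3$ and $\Kb_6=0$, and the parts $\le5$ are $(4^2)$. If $p\le q$, then $N_q\ge q$, so $m_{q+1}=0$, and there are three possibilities. Note that $q'\ka\in\Z$.
\begin{itemize}
\item $(q,N_q)=(5,5)$. Then $\ka_5=\frac35$, so $5$ divides $q'$. This is impossible, since $\Kb_{10}\ge1$.
\item $(q,N_q)=(3,4)$. Then $\Kb_6=0$, and the parts $\le5$ are $(2^2)$ or $(3,1)$.
\item $(q,N_q)=(3,3)$. Then $\ka_3=\frac13$ and $m_5\le1$. If $m_5=1$, then $\Kb_6=0$ and the parts $\le5$ are $(5,3)$. If $m_5=0$, then $3$ divides $q'$, $\Kb_6=-1$ and $\Kb_9\ge0$. So $q'=6$ is free, and we get the third row of III.
\end{itemize}
Whenever $\Kb_6=0$ there is no anchor beyond $6$, and we get the second row of III.
\end{proof}

\begin{cor}\label{typeA}
Let $\g=sl(N)$. In family {\rm I}, condition {\rm(C2)} reads $c\ne d$, and the level is collapsing if and only if $cd=0$. In family {\rm II}, the level with $\eta=1$ is collapsing if and only if $d+1$ divides $p$. The level with $\eta=-1$ is collapsing if and only if $d=0$ and $a\ge3$.
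\end{cor}
\begin{proof}
In I we have $\ka=a+b+c+(d-c)/q$, which gives the form of (C2). If $cd\ne0$, then $K_s=s(d-c)/q-d<0$ for $1\le s<q$. In II we have $K_s=s(d+\eta)/p-d$ for $1\le s\le p$.
\end{proof}

\begin{rem}
For hooks and rectangles, Corollary \ref{typeA} agrees with \cite{AMP1}, \cite{AMP2}. Outside those cases, $W_{-19/3}(sl(9),f)$ with $f$ of type $(4,3,2)$ is the Heisenberg vertex algebra of rank one. For the type $(4,3,2,1^d)$ with $d\ge2$, the level with $\ka=(8+d)/3$ is conformal but not collapsing.
\end{rem}

\begin{thebibliography}{AKMPP}
\bibitem[A+]{A+} D. Adamovi\'c, T. Arakawa, T. Creutzig, A. R. Linshaw, A. Moreau, P. M\"oseneder Frajria, P. Papi, \emph{$W$-algebras as conformal extensions of affine VOAs}, arXiv:2508.18889.
\bibitem[AKMPP]{AKMPP} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results}, J. Algebra 500 (2018), arXiv:1602.04687.
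\bibitem[AMP1]{AMP1} D. Adamovi\'c, P. M\"oseneder Frajria, P. Papi, \emph{New approaches for studying conformal embeddings and collapsing levels for $W$-algebras}, arXiv:2203.08497.
\bibitem[AMP2]{AMP2} D. Adamovi\'c, P. M\"oseneder Frajria, P. Papi, \emph{On some conjectures about collapsing levels of hook-type and rectangular $W$-algebras}, arXiv:2612.03991.
\bibitem[AEM]{AEM} T. Arakawa, J. van Ekeren, A. Moreau, \emph{Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras}, arXiv:2102.13462.
\bibitem[B+]{BMSSS} C. Beem, M. Martone, M. Sacchi, P. Singh, J. Stedman, \emph{Simplifying the type $A$ Argyres--Douglas landscape}, arXiv:2311.12123.
\bibitem[CFLN]{CFLN} T. Creutzig, J. Fasquel, A. R. Linshaw, S. Nakatsuka, \emph{On the structure of $W$-algebras in type $A$}, arXiv:2403.08212.
\bibitem[CL]{CL} T. Creutzig, A. R. Linshaw, \emph{Trialities of $W$-algebras}, arXiv:2005.10234.
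\bibitem[DS]{DS} M. Duflo, V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.
\bibitem[EP]{EP} L. Eberhardt, T. Proch\'azka, \emph{The Grassmannian VOA}, J. High Energy Phys. (2020).
\bibitem[F]{F} J. Fasquel, \emph{OPEs of rank two $W$-algebras}, arXiv:2210.15728.
\bibitem[KMP]{KMP} V. G. Kac, P. M\"oseneder Frajria, P. Papi, \emph{Invariant Hermitian forms on vertex algebras}, Commun. Contemp. Math. 24 (2022).
\bibitem[KW]{KW} V. G. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004); corrigendum, Adv. Math. 193 (2005); arXiv:math-ph/0304011.
\bibitem[Li]{Li} H. Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994).
\bibitem[R]{R} A. Riesen, \emph{Interpolating Feigin--Frenkel duality at the critical level to matrices of complex size}, arXiv:2505.10439.
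\bibitem[XY]{XY} D. Xie, W. Yan, \emph{4d $\mathcal N=2$ SCFTs and lisse $W$-algebras}, J. High Energy Phys. (2021).
\bibitem[Z]{Z} K. Zeng, \emph{Large $N$ vertex algebras via Deligne category}, arXiv:2503.03004.
\end{thebibliography}
\end{document}
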